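\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The horofunction boundary: a short proof]{The horofunction boundary of strongly pseudoconvex and convex finite type domains:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arosio, Fiacchi, Gontard and Guerini showed that the Euclidean, Gromov and horofunction compactifications agree for three classes of bounded domains of $\C^q$ with the Kobayashi distance: strongly pseudoconvex domains, convex domains whose squeezing function tends to $1$, and convex domains of finite type. We give a short proof of their theorem. The new step concerns the finite type case. Using the Schwarz--Pick lemma and Harnack's inequality in a polynomial model, we show that every geodesic ray is strongly asymptotic to the inner normal at its endpoint. Hence convex domains of finite type have approaching geodesics, and one metric criterion covers all three classes.
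\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Julia's lemma and the Denjoy--Wolff theorem both rest on \textit{horospheres}, so it is important to know in which bounded domains $D\subseteq\C^q$ these sets can be defined as they are in the ball. Let $d_D$ be the Kobayashi distance, and let $\xi\in\partial D$, $p\in D$, $R>0$. One would like to call horosphere the set of points $z\in D$ at which
\begin{equation}\label{limit}
\lim_{x\to\xi}\big(d_D(z,x)-d_D(p,x)\big)
\end{equation}
is smaller than $\log R$. Already in the bidisc this limit may fail to exist. Abate \cite{Ab1988} therefore worked with a \textit{big horosphere} $E^b_p(\xi,R)$ and a \textit{small horosphere} $E^s_p(\xi,R)$, obtained by replacing the limit with the lower and the upper limit respectively. He later proved that \eqref{limit} exists in strongly convex domains of class $C^3$ \cite{Ab1990}.

Arosio, Fiacchi, Gontard and Guerini went much further by comparing the Euclidean closure $\overline D$ with the Gromov compactification $\overline D^G$ and the horofunction compactification $\overline D^H$. In the statement of their main result, $s_D$ is the squeezing function (Definition \ref{squeezing}).

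\begin{theorem}[{\cite[Theorem 1.2]{AFGG}}]\label{main}
Assume that the bounded domain $D\subseteq\C^q$ is
\begin{enumerate}
\item strongly pseudoconvex with $C^2$ boundary, or
\item convex with $\lim_{z\to\partial D}s_D(z)=1$, or
\item convex with $C^\infty$ boundary of finite D'Angelo type.
\end{enumerate}
Then the identity of $D$ extends to homeomorphisms between $\overline D$, $\overline D^G$ and $\overline D^H$. In particular the limit \eqref{limit} always exists, and $E^b_p(\xi,R)=E^s_p(\xi,R)$ for all $\xi\in\partial D$, $p\in D$ and $R>0$.
\end{theorem}

The identification of $\overline D$ with $\overline D^G$ comes from earlier work (Theorem \ref{hyperbolic}), so the point is to identify $\overline D^G$ with $\overline D^H$. In \cite{AFGG} this is deduced from the \textit{approaching geodesics} property: two geodesic rays at bounded distance come together after a shift of time. In cases (1) and (2) the property is checked by rescaling to the ball.

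Most of the work in \cite{AFGG} goes into case (3). There the property is obtained only for rays contained in complex geodesics, and the metric criterion has to be weakened accordingly. The argument uses a weighted homogeneous normal form of the boundary, the Julia--Wolff--Carath\'eodory theorem, the Gromov compactification of the unbounded model domain, a convergence theorem for boundary extensions of isometric embeddings, Schwarz reflection, and a second rescaling inside the model. For later applications of the result see \cite{AF1,ABF}, and for other classes of domains see \cite{BC,CGMS}.

In this paper we prove Theorem \ref{main} without any of the tools just listed. We do so by proving a stronger statement.

\begin{theorem}\label{approach}
All the domains in Theorem \ref{main} have approaching geodesics.
\end{theorem}

In case (3) this appears to be new, and it answers \cite[Question 2]{AF2} for smoothly bounded domains. (The statement is attributed to \cite{AFGG} in \cite{BCS}, but only rays in complex geodesics are treated in \cite{AFGG}; see \cite[Section 3]{AF2}.)

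Here is the idea. Let $\gamma$ be a geodesic ray ending at $\xi$, and let $w$ be the complex normal coordinate at $\xi$. The function $t+\log\Re w(\gamma(t))$ is monotone and bounded, so it converges. After rescaling, $\gamma$ thus becomes a geodesic line of a model $\{\Re w>P(z)\}$ which $w$ maps \textit{isometrically} into the half-plane. By the Schwarz--Pick lemma, a complex geodesic through two points of this line is a graph $\zeta\mapsto(g(\zeta),\zeta)$. Harnack's inequality forces $g$ to be constant, and it follows that the line is the normal axis.

Section \ref{sec:background} lists the results we quote, all of which are also used in \cite{AFGG}. The plan of combining approaching geodesics with rescaling is taken from \cite{AFGG}, and so are the statements in Sections \ref{sec:metric} and \ref{sec:strong}. We give a shorter proof of the first, and a condensed version of the original proof of the second. The new argument is in Section \ref{sec:finite}. No result of \cite{AFGG} is assumed.

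\section{Background}\label{sec:background}

Let $(X,d)$ be a proper geodesic metric space with base point $p$. Geodesics are isometric embeddings of real intervals. Two geodesic rays $\gamma,\sigma\colon[0,+\infty)\to X$ are \textit{asymptotic} if $d(\gamma(t),\sigma(t))$ is bounded.

\begin{definition}[Horofunction compactification]
For $x\in X$ set
$$h_x:=d(\,\cdot\,,x)-d(p,x).$$
We identify $x$ with $h_x$, and denote by $\overline X^H$ the closure of $\{h_x:x\in X\}$ for locally uniform convergence. It is a compact metrizable space of $1$-Lipschitz functions vanishing at $p$. Changing $p$ only adds a constant to each function.
\end{definition}

\begin{definition}[Gromov hyperbolicity]
Write $(x|y)_p:=\frac12\big(d(x,p)+d(y,p)-d(x,y)\big)$. The space $X$ is \textit{Gromov hyperbolic} if for some $\delta\geq0$ and all $x,y,z,p\in X$,
\begin{equation}\label{delta}
(x|y)_p\geq\min\{(x|z)_p,(z|y)_p\}-\delta.
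\end{equation}
\end{definition}

In this case the Gromov compactification $\overline X^G=X\sqcup\partial_GX$ is metrizable and has the following properties \cite[Chapter III.H.3]{BH}.
\begin{itemize}
\item[(G1)] Each geodesic ray converges to a point of $\partial_GX$, and two rays have the same limit if and only if they are asymptotic.
\item[(G2)] If $x_n\to\xi\in\partial_GX$ and $z\in X$, then geodesic segments from $z$ to $x_n$ subconverge to a geodesic ray from $z$ to $\xi$.
\item[(G3)] If $x_n\to\xi\in\partial_GX$ and $y_n\to\xi'\in\partial_GX$, then $(x_n|y_n)_p$ tends to $+\infty$ if $\xi=\xi'$, and is bounded otherwise.
\end{itemize}

We normalize the Kobayashi distance so that the half-plane $\H:=\{\Re\zeta>0\}$ has length element $|d\zeta|/\Re\zeta$. Thus
\begin{equation}\label{halfplane}
d_\H(\zeta,\zeta')\geq\left|\log\frac{\Re\zeta}{\Re\zeta'}\right|
\qquad\text{and}\qquad
d_\H(\zeta,\zeta')\geq\left|\log\frac{|\zeta|}{|\zeta'|}\right|,
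\end{equation}
and the first inequality is an equality exactly when $\Im\zeta=\Im\zeta'$.

\begin{theorem}\label{hyperbolic}
Let $D$ be as in Theorem \ref{main}. Then $(D,d_D)$ is proper, geodesic and Gromov hyperbolic, and the identity extends to a homeomorphism $\overline D\to\overline D^G$. In case {\rm(1)} one also has $\lim_{z\to\partial D}s_D(z)=1$.
\end{theorem}

For case (1) see \cite{BaBo} and \cite[Theorem 1.3]{DGZ}. For case (2) see \cite[Lemma 20.8]{Zim2} and \cite[Theorem 1.5]{BGZ}. For case (3) see \cite[Theorem 1.1, Proposition 1.2]{Zim1}.

A convex domain is \textit{$\C$-proper} if it contains no complex affine line.

\begin{theorem}\label{convex}
Let $\Omega\subseteq\C^q$ be a $\C$-proper convex domain.
\begin{itemize}
\item[(a)] The space $(\Omega,d_\Omega)$ is proper and geodesic \cite{Barth}.
\item[(b)] Any two points of $\Omega$ lie on a complex geodesic, that is, on the image of a holomorphic isometric embedding $\H\to\Omega$ {\rm(\cite{Lempert}, \cite[Lemma 3.3]{BS})}.
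\item[(c)] If $\C$-proper convex domains $D_n$ converge to $\Omega$ in the local Hausdorff topology, then $d_{D_n}\to d_\Omega$ uniformly on compact subsets of $\Omega\times\Omega$ \cite[Theorem 4.1]{Zim1}.
\end{itemize}
\end{theorem}

The following terminology covers both of the rescalings that we use.

\begin{definition}[Rescaling]
Let $D,\Omega\subseteq\C^q$ be complete hyperbolic domains and let $o\in\Omega$. A \textit{rescaling} of $D$ along a sequence $(x_n)$, with \textit{model} $\Omega$, is a sequence of biholomorphisms $F_n\colon D\to D_n$ with $F_n(x_n)=o$, such that every compact set $K\subseteq\Omega$ is eventually contained in $D_n$ and $d_{D_n}\to d_\Omega$ uniformly on $K\times K$.
\end{definition}

\begin{lemma}\label{lines}
Let $(F_n)$ be such a rescaling, let $\gamma$ be a geodesic ray of $D$, and let $t_n\to+\infty$ be such that $d_D(\gamma(t_n),x_n)$ is bounded. Then a subsequence of the curves $\eta_n(t):=F_n(\gamma(t_n+t))$ converges pointwise on $\R$ to a geodesic line of $\Omega$.
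\end{lemma}

\begin{proof}
Given $R>0$, let $K$ be the closed $d_\Omega$-ball with center $o$ and radius $R+1$. For large $n$ we have $d_{D_n}(o,\cdot)>R$ on $\partial K$. The $d_{D_n}$-ball with center $o$ and radius $R$ is connected, so it lies in $K$. Hence, for each $t$, the points $\eta_n(t)$ eventually stay in a compact subset of $\Omega$, and therefore $d_\Omega(\eta_n(s),\eta_n(t))\to|s-t|$ for all $s,t$. Choose a subsequence converging at every rational $t$. It then converges at every $t$, and its limit is a geodesic line.
\end{proof}

\section{Approaching geodesics and horofunctions}\label{sec:metric}

\begin{definition}[\cite{AFGG}]
A proper geodesic metric space has \textit{approaching geodesics} if any two asymptotic geodesic rays $\gamma,\sigma$ are \textit{strongly asymptotic}, that is, $d(\gamma(t),\sigma(t+T))\to0$ as $t\to+\infty$ for some $T\in\R$.
\end{definition}

The next criterion is \cite[Theorem 3.5]{AFGG}. Our proof follows each horofunction along a ray on which it decreases at unit speed, a device which goes back to Busemann's co-rays \cite{Bus}.

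\begin{theorem}\label{metric}
If a proper geodesic Gromov hyperbolic space $X$ has approaching geodesics, then $x\mapsto h_x$ extends to a homeomorphism $\overline X^G\to\overline X^H$.
\end{theorem}

\begin{proof}
Let $h,h'$ be two cluster points of $h_x$ as $x\to\xi\in\partial_GX$, and let $z\in X$. The function $h_x$ decreases at unit speed along every geodesic segment directed towards $x$. So (G2) gives geodesic rays $\gamma$ from $z$ to $\xi$ and $\sigma$ from $p$ to $\xi$ with
$$h(\gamma(t))=h(z)-t,\qquad h'(\sigma(s))=-s.$$
Given $\varepsilon>0$, by (G1) and the hypothesis there are $s,t$ with $d(\gamma(t),\sigma(s))<\varepsilon$. Since $h,h'$ are $1$-Lipschitz and $h(p)=0$,
\begin{align*}
h'(z)&\leq h'(\sigma(s))+d(\sigma(s),z)\leq t-s+\varepsilon,\\
h(z)&=t+h(\gamma(t))\geq t-d(p,\gamma(t))\geq t-s-\varepsilon.
\end{align*}
Thus $h'\leq h$, and $h'=h$ by symmetry. Hence $h_\xi:=\lim_{x\to\xi}h_x$ exists for every $\xi\in\partial_GX$. This gives a continuous extension $\overline X^G\to\overline X^H$, whose image is compact and dense, hence is all of $\overline X^H$.

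By compactness it remains to check injectivity. For $x\in X$ the function $h_x$ attains its minimum exactly at $x$. On the other hand $h_\xi$ tends to $-\infty$ along a ray ending at $\xi$. If $\xi'\neq\xi$ is another boundary point, then by (G3)
$$h_{\xi'}(z)=d(z,p)-2\lim_{y\to\xi'}(z|y)_p\longrightarrow+\infty\qquad\text{as }z\to\xi.$$
So all these functions are distinct.
\end{proof}

\begin{corollary}\label{reduction}
Theorem \ref{approach} implies Theorem \ref{main}.
\end{corollary}

\begin{proof}
Theorems \ref{hyperbolic} and \ref{metric} give homeomorphisms $\overline D\to\overline D^G\to\overline D^H$ extending the identity. Continuity of their composition at $\xi\in\partial D$ gives the existence of \eqref{limit}, so the lower and upper limits defining $E^b_p(\xi,R)$ and $E^s_p(\xi,R)$ agree.
\end{proof}

\section{Domains of \texorpdfstring{$\C^q$}{Cq} with squeezing function tending to one}\label{sec:strong}

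\begin{definition}[Squeezing function]\label{squeezing}
Let $D\subseteq\C^q$ be a bounded domain and let $z\in D$. Then $s_D(z)$ is the supremum of the $r>0$ for which there is an injective holomorphic map $F\colon D\to\B^q$ into the unit ball with $F(z)=0$ and $r\B^q\subseteq F(D)$.
\end{definition}

By Theorem \ref{hyperbolic}, the following result \cite[Theorem 4.3]{AFGG} contains cases (1) and (2) of Theorem \ref{approach}.

\begin{theorem}\label{strong}
A bounded complete hyperbolic domain $D$ with $\lim_{z\to\partial D}s_D(z)=1$ has approaching geodesics.
\end{theorem}

\begin{proof}
Let $\gamma,\sigma$ be asymptotic rays. The function $s-d_D(\gamma(0),\sigma(s))$ is non-decreasing and bounded. Call $T$ its limit as $s\to+\infty$. It suffices to show that every sequence $t_n\to+\infty$ has a subsequence along which $d_D(\gamma(t_n),\sigma(t_n+T))\to0$.

Choose biholomorphisms $F_n\colon D\to D_n$ with $F_n(\gamma(t_n))=0$ and $r_n\B^q\subseteq D_n\subseteq\B^q$, where $r_n\to1$. Since $d_{\B^q}\leq d_{D_n}\leq d_{r_n\B^q}$, they form a rescaling with model $\B^q$. By Lemma \ref{lines}, along a subsequence $F_n(\gamma(t_n+\cdot))$ and $F_n(\sigma(t_n+\cdot))$ converge to geodesic lines $\widehat\gamma,\widehat\sigma$ of the ball, and $d_{\B^q}(\widehat\gamma(t),\widehat\sigma(t))$ is bounded on $\R$. These lines have the same two endpoints, hence the same image. So $\widehat\sigma(S)=\widehat\gamma(0)$ for some $S$, that is,
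$$d_D(\gamma(t_n),\sigma(t_n+S))\to0.$$
In particular $d_D(\gamma(0),\sigma(t_n+S))-t_n\to0$, which shows that $S=T$.
\end{proof}

\section{Convex domains of finite type}\label{sec:finite}

Case (3) of Theorem \ref{approach} is a consequence of the following more precise result.

\begin{theorem}\label{normal}
Let $D\subseteq\C^q$ be a bounded convex domain with $C^\infty$ boundary of finite D'Angelo type. Let $\gamma$ be a geodesic ray converging to $\xi\in\partial D$, and let $n_\xi$ be the inner unit normal at $\xi$. Then there is $T\in\R$ such that
$$\lim_{t\to+\infty}d_D\big(\gamma(t+T),\,\xi+e^{-t}n_\xi\big)=0.$$
\end{theorem}

We use coordinates $(z,w)\in\C^{q-1}\times\C$, write $\gamma=(\gamma_1,\gamma_2)$ accordingly for curves, and set
$$\nu(t):=(0,e^{-t}).$$
We first study the model domains.

\begin{definition}
A \textit{model polynomial} is a convex real polynomial $P\colon\C^{q-1}\to[0,+\infty)$ with $P(0)=0$ which does not vanish identically on any complex line through $0$. Its \textit{model domain} is $D_P:=\{\Re w>P(z)\}$.
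\end{definition}

The convex domain $D_P$ is $\C$-proper. Indeed, on a complex line in $D_P$ the coordinate $w$ would be constant, so $P$ would be bounded on a line $a+\C v$. Convexity would then give $P(\lambda v)\leq\lim_{k\to\infty}P(a+k\lambda v)/k=0$ for all $\lambda\in\C$.

The key to the proof is a Liouville-type lemma.

\begin{lemma}\label{liouville}
Let $P$ be a model polynomial. If $g\colon\H\to\C^{q-1}$ is holomorphic and $P(g(\zeta))<\Re\zeta$ for all $\zeta\in\H$, then $g$ is constant.
\end{lemma}

\begin{proof}
The polynomial $\tau\mapsto P(\tau z)$ vanishes to order at least two at $0$, and by convexity it is bounded by $P(z)$ on $[0,1]$. As all norms on polynomials of bounded degree are equivalent, there is a constant $C$ such that
\begin{equation}\label{quadratic}
P(\tau z)\leq C\tau^2P(z),\qquad 0\leq\tau\leq1,\quad z\in\C^{q-1}.
\end{equation}
Fix $x+iy\in\H$, put $a:=g(x+iy)$, and let $\alpha\leq P$ be the real affine function tangent to $P$ at $a$. For $X\geq1$, taking $z=g(X+iy)$ and $\tau=X^{-1/2}$ in \eqref{quadratic} gives $\alpha(\tau z)\leq C$. Since $\alpha$ is affine,
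$$\alpha(g(X+iy))\leq\alpha(0)+(C-\alpha(0))\sqrt X.$$
The function $u(\zeta):=\Re\zeta-\alpha(g(\zeta))$ is positive and harmonic on $\H$. By Harnack's inequality $u(X+iy)/X$ is non-increasing in $X$. Therefore
$$1-\frac{P(a)}{x}=\frac{u(x+iy)}{x}\geq\lim_{X\to+\infty}\frac{u(X+iy)}{X}\geq1,$$
so $P(a)=0$. Hence $g$ takes its values in $W:=\{P=0\}$.

As was noticed in \cite{AFGG}, $W$ is a real linear subspace: it is a convex set containing $0$, and a polynomial vanishing on a convex set vanishes on its affine hull. Differentiating $g$ in all real directions we get $\C g'(\zeta)\subseteq W$, and so $g'\equiv0$.
\end{proof}

\begin{proposition}\label{rigidity}
Let $\eta$ be a geodesic line of a model domain $D_P$. If $\Re\eta_2(t)=e^{-t}$ for all $t$, and $d_{D_P}(\eta(t),\nu(t))$ is bounded on $\R$, then $\eta=\nu$.
\end{proposition}

\begin{proof}
The coordinate $w\colon D_P\to\H$ does not increase distances. So any two points of the curve $\eta_2$ give equality in the first inequality of \eqref{halfplane}, and $\Im\eta_2$ is constant. The constant is $0$, because $d_\H(\eta_2(t),e^{-t})$ is bounded. Thus $\eta_2(t)=e^{-t}$.

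Let $s\neq t$. By Theorem \ref{convex}(b), after composing with an automorphism of $\H$, there is a holomorphic map $(g,f)\colon\H\to D_P$ sending $e^{-s}$ to $\eta(s)$ and $e^{-t}$ to $\eta(t)$. The self-map $f$ of $\H$ has two fixed points, so it is the identity by the Schwarz--Pick lemma. By Lemma \ref{liouville} the map $g$ is constant. Hence $\eta(t)=(a,e^{-t})$ for a fixed $a\in\C^{q-1}$.

Suppose that $a\neq0$. We conclude with a standard estimate (cf.\ \cite[Section 2]{Zim1}). There are arbitrarily small $\lambda\in\C$ with $x:=P(\lambda a)>0$. As $(\lambda a,x)\in\partial D_P$, there is a complex affine function $\ell\colon D_P\to\H$ which vanishes at $(\lambda a,x)$. For $t=-\log x$, the second inequality of \eqref{halfplane} gives
$$d_{D_P}(\eta(t),\nu(t))\geq\log\frac{|\ell(a,x)|}{|\ell(0,x)|}=\log\frac{|1-\lambda|}{|\lambda|}.$$
The right-hand side is unbounded as $\lambda\to0$, a contradiction.
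\end{proof}

Now let $D$ and $\xi$ be as in Theorem \ref{normal}. After a translation and a unitary map, $\xi=0$ and $n_\xi=(0,1)$. Then $\Re w>0$ on $D$, and near the origin
$$D=\{\Re w>\rho(z,\Im w)\},$$
where $\rho\geq0$ is smooth and convex, $\rho(0)=0$ and $d\rho(0)=0$. Finite type gives an integer $L\geq2$ such that, for every $v\neq0$, the function $\lambda\mapsto\rho(\lambda v,0)$ vanishes to order at most $L$ at $0\in\C$.

The next lemma is a special case of the scaling of Gaussier \cite{Gau}; see also \cite{Fra,Zim1}. Since we need no homogeneity of the limit, it has a short direct proof.

\begin{lemma}\label{scaling}
Let $t_n\to+\infty$ and $r_n:=e^{-t_n}$. After passing to a subsequence, there are $B_n\in{\rm GL}(\C^{q-1})$ and a model polynomial $P$ such that the maps
$$F_n(z,w):=(B_n^{-1}z,\,w/r_n)$$
form a rescaling of $D$ along $(\nu(t_n))$ with model $D_P$.
\end{lemma}

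\begin{proof}
Let $Q$ be the Taylor polynomial of degree $L$ of $\rho(\cdot,0)$ at $0$. By compactness there is $c_0>0$ such that, for every unit vector $v$, the polynomial $\lambda\mapsto Q(\lambda v)$ in $\lambda,\bar\lambda$ has a coefficient of modulus at least $c_0$. For $0<s\leq1$, the polynomial $\lambda\mapsto Q(s\lambda v)$ then has a coefficient of modulus at least $c_0s^L$. By equivalence of norms and Taylor's formula, there is $c>0$ such that for small $s$
\begin{equation}\label{type}
\max_{|\lambda|\leq s}\rho(\lambda v,0)\geq cs^L,\qquad |v|=1.
\end{equation}
For large $n$ the set
$$K_n:=\{z:(\lambda z,r_n)\in D\text{ for all }|\lambda|\leq1\}$$
is the open unit ball of a norm on $\C^{q-1}$, and by \eqref{type} its diameter is $O(r_n^{1/L})$. By John's theorem \cite{John} there are $B_n\in{\rm GL}(\C^{q-1})$ and a constant $C_q$, depending only on $q$, with
$$B_n(\B^{q-1})\subseteq K_n\subseteq C_q\,B_n(\B^{q-1}).$$
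In particular $\|B_n\|=O(r_n^{1/L})$. Since $d\rho(0)=0$, we obtain, locally uniformly in $(z,y)\in\C^{q-1}\times\R$,
$$\rho(B_nz,r_ny)=\rho(B_nz,0)+o(r_n)=Q(B_nz)+o(r_n).$$
The polynomials $r_n^{-1}Q\circ B_n$ have degree at most $L$, and they are uniformly bounded on $\B^{q-1}$ because $B_n(\B^{q-1})\subseteq K_n$. So a subsequence converges to a polynomial $P$, and
\begin{equation}\label{convergence}
r_n^{-1}\rho(B_nz,r_ny)\to P(z)\qquad\text{locally uniformly.}
\end{equation}
Hence $P$ is convex and non-negative, and $P(0)=0$. If $P$ vanished on $\C v$, with $|v|=2C_q$, then \eqref{convergence} would give $B_nv\in K_n$ for large $n$, contrary to the choice of $B_n$. So $P$ is a model polynomial.

By \eqref{convergence}, each compact subset of $D_P$ is eventually contained in $F_n(D)$, and each compact set disjoint from $\overline{D_P}$ is eventually disjoint from $F_n(D)$. Thus $F_n(D)\to D_P$ in the local Hausdorff topology, and Theorem \ref{convex}(c) applies. Finally $F_n(\nu(t_n))=(0,1)\in D_P$.
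\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
We first check that $\gamma$ stays at bounded distance from $\nu$. The domain $D$ contains a disc $\{0\}\times\{|w-\varepsilon|<\varepsilon\}$ and is mapped by $w$ into $\H$. Hence, as in \cite{Zim1},
$$|s-t|\leq d_D(\nu(s),\nu(t))\leq|s-t|+\log2,\qquad s,t\geq-\log\varepsilon.$$
Put $p:=\gamma(0)$. For $s\geq t$ large we have $d_D(p,\nu(t))=t+O(1)$ and
$$(\gamma(t)|\gamma(s))_p=t,\qquad(\nu(s)|\nu(t))_p=t+O(1).$$
Moreover $(\gamma(s)|\nu(s))_p\to+\infty$ as $s\to+\infty$, by Theorem \ref{hyperbolic} and (G3). Applying \eqref{delta} twice gives $(\gamma(t)|\nu(t))_p\geq t-O(1)$. So there is $M$ such that
\begin{equation}\label{bounded}
d_D(\gamma(t),\nu(t))\leq M\qquad\text{for all large }t.
\end{equation}

By \eqref{halfplane}, the function $\log\Re w$ is $1$-Lipschitz on $(D,d_D)$. Therefore $t+\log\Re\gamma_2(t)$ is non-decreasing, and by \eqref{bounded} it is bounded. Call $T$ its limit, so that
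\begin{equation}\label{height}
\lim_{t\to+\infty}e^t\Re\gamma_2(t+T)=1.
\end{equation}

Let $t_n\to+\infty$. By Lemmas \ref{scaling} and \ref{lines}, along a subsequence the curves $F_n(\gamma(t_n+T+\cdot))$ converge to a geodesic line $\eta$ of a model domain $D_P$. Note that $F_n(\nu(t_n+t))=\nu(t)$. So \eqref{bounded} and \eqref{height} give
$$d_{D_P}(\eta(t),\nu(t))\leq M+|T|,\qquad\Re\eta_2(t)=e^{-t},\qquad t\in\R.$$
By Proposition \ref{rigidity} we have $\eta=\nu$. Hence, along the subsequence,
$$d_D(\gamma(t_n+T),\nu(t_n))\to d_{D_P}(\eta(0),\nu(0))=0.$$
Since $(t_n)$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{approach} and \ref{main}]
Cases (1) and (2) of Theorem \ref{approach} were settled in Theorem \ref{strong}. In case (3), two asymptotic rays converge to the same point $\xi\in\partial D$, by (G1) and Theorem \ref{hyperbolic}. By Theorem \ref{normal}, after a shift of time each of them approaches the curve $\xi+e^{-t}n_\xi$, so they are strongly asymptotic. This proves Theorem \ref{approach}, and Theorem \ref{main} follows by Corollary \ref{reduction}.
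\end{proof}

\begin{remark}
Apart from Theorem \ref{hyperbolic}, this section uses only that $\partial D$ is of class $C^L$ near $\xi$ and has order of contact at most $L$ with complex lines through $\xi$. Zimmer \cite{Zim1} proves Theorem \ref{hyperbolic} for bounded convex domains with $C^L$ boundary of line type at most $L$, so Theorems \ref{main} and \ref{approach} hold for these domains as well.
\end{remark}

\end{document}
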